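\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}

\title[The sharp regularity threshold for $p$-harmonic maps]{The sharp regularity threshold for minimizing $p$-harmonic maps into high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{58E20, 35B65, 35J60}

\begin{document}

\begin{abstract}
Let $n\ge6$, $k\ge3n^2$ and $1<p<\infty$. We prove that all minimizing $p$-harmonic maps from $B^n$ into $\S^k$ are regular if and only if $p>n-2\sqrt{n-1}$. For $p\ge\frac32$ and $k$ above an explicit bound of order $p^2$, the singular set has codimension at least $\lceil p+2+2\sqrt p\,\rceil$ in every dimension, and this is optimal. If the boundary values lie in a closed hemisphere, the estimate holds for every $k$. The main step is a sharp bound for the first eigenvalue of the second variation of a $p$-harmonic map between spheres.
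\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$. A map $u\in W^{1,p}(B^n,\S^k)$ is a \emph{minimizing $p$-harmonic map} if it has the least energy
\[
E_p(u)\coloneqq\int_{B^n}|\nabla u|^p\,dx
\]
among all $\S^k$-valued maps with the same trace. By the work of Schoen--Uhlenbeck \cite{SU1} and Hardt--Lin \cite{HL}, such a map is locally $C^{1,\alpha}$ outside a relatively closed set $\sing u$, whose Hausdorff dimension is at most $n-\lfloor p\rfloor-1$. We call $u$ \emph{regular} if $\sing u=\emptyset$.

When $k\ge n$, topology does not force singularities, but they may still occur. The model is the equatorial map
\[
u^*\colon B^n\to\S^k,\qquad u^*(x)\coloneqq\Big(\frac{x}{|x|},0\Big).
\]
J\"ager and Kaul \cite{JK} showed that for $p=2$ it is minimizing exactly when $n\ge7$. For $p\ge2$, Hong \cite{Hong} found that it ceases to be minimizing at the exponent\footnote{In \cite{MMT} this exponent is printed as $n-\sqrt{n-1}$. The factor $2$ is needed to recover the condition $n\ge7$ for $p=2$.}
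\[
p_n\coloneqq n-2\sqrt{n-1},\qquad p_6\approx1.528,\quad p_7\approx2.101,\quad p_8\approx2.708 .
\]
The inequality $p\le p_n$ is equivalent to $n\ge d(p)$, where
\[
d(p)\coloneqq\big\lceil\,p+2+2\sqrt p\,\big\rceil .
\]
The basic question is whether some other singularity can appear before the equatorial one does.

For $p=2$ it cannot. This was established in stages by Schoen--Uhlenbeck \cite{SU3}, Okayasu \cite{Oka}, Lin--Wang \cite{LW} and Li \cite{Li}. For $p>2$, the method of \cite{SU3} was developed by Xin--Yang \cite{XY}, Nakauchi \cite{Nak}, Gastel \cite{Gas} and Mazowiecka--Mi\'skiewicz \cite{MM}; see also Vinokurov \cite{Vin} for maps into the Hilbert sphere. The closest earlier result in general dimensions is due to Gastel, Mazowiecka and Mi\'skiewicz \cite{GMM}. It gives regularity for $p\ge2$ under a condition on the Kato constant, together with
\begin{equation}\label{eq:GMM}
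(n-p)^2<4(n-1)\Big(1-\frac pk\Big).
\end{equation}
For a fixed $p\ge2$ with $p>p_n$, these conditions hold once $k$ is large. For a fixed target, however, the factor $1-\frac pk$ always leaves an interval of exponents above $p_n$ undecided.

Much less is known for $p<2$. Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} recently proved that minimizers from $B^3$ to $\S^3$ are regular for $p\ge\frac{7-\sqrt{17}}2$. We know of no corresponding subquadratic result in higher dimensions.

Here we find the exact set of regular exponents, in every dimension $n\ge6$, for all spheres of large enough dimension.

\begin{theorem}\label{th:threshold}
Let $n\ge6$, $k\ge3n^2$ and $1<p<\infty$. All minimizing $p$-harmonic maps $u\in W^{1,p}(B^n,\S^k)$ are regular if and only if $p>n-2\sqrt{n-1}$.
\end{theorem}

To our knowledge, this set had not been determined for any pair $k\ge n\ge6$. For $n=6$ the threshold lies in the subquadratic range. The same argument gives the optimal size of the singular set, and identifies the singularities at the critical exponent.

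\begin{theorem}\label{th:dimension}
Let $p\ge\frac32$ and $d=d(p)$. Assume that $k\ge(2p-1)(d-1)$ if $p\ge2$, and that $k\ge105$ if $p<2$. Let $u\in W^{1,p}(B^n,\S^k)$ be a minimizing $p$-harmonic map.
\begin{enumerate}
\item The set $\sing u$ is empty if $n<d$ and discrete if $n=d$. For $n\ge d$ we have $\dim_{\mathcal H}\sing u\le n-d$, with equality for some minimizers.
\item If $n=d$ and $p=p_d$, then the tangent maps at singular points are equal to $u^*$, up to an isometry of $\S^k$.
\end{enumerate}
\end{theorem}

The restriction on $k$ can be exchanged for a restriction on the boundary values.

\begin{corollary}\label{co:hemisphere}
Let $p\ge\frac32$ and let $k$ be arbitrary. If the trace of a minimizing $p$-harmonic map $u\in W^{1,p}(B^n,\S^k)$ lies in a closed hemisphere, then $u$ is regular if $n<d(p)$, and $\dim_{\mathcal H}\sing u\le n-d(p)$ otherwise. Moreover, for $n\ge6$ and $1<p<\infty$, all minimizers from $B^n$ to $\S^n$ with such traces are regular if and only if $p>p_n$.
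\end{corollary}

For $p=2$ this is the hemisphere theorem of \cite{SU3,GS}, and for $p>2$ it can also be derived from \cite{GMM}. It is new for $p<2$.

These results do not settle the whole problem. For general boundary values we say nothing about targets below the stated bounds on $k$, including $k=n$. We also leave aside $1<p<\frac32$ in dimensions $n\le5$, and so we do not improve the range of \cite{MMT} for maps from $B^3$ to $\S^3$.

\section{Outline of the Proof}\label{se:outline}

A \emph{minimizing tangent map} is a $0$-homogeneous map $U\colon\R^j\to\S^k$ that minimizes $E_p$ on every ball. We use the following form of dimension reduction.

\begin{theorem}[{\cite[Theorem 4.5]{HL}}]\label{th:HL}
Suppose that all minimizing tangent maps $\R^j\to\S^k$ with $j\le\ell$ are constant, and let $u\in W^{1,p}(B^n,\S^k)$ be a minimizer. Then $\sing u$ is empty if $n\le\ell$, is discrete if $n=\ell+1$, and has Hausdorff dimension at most $n-\ell-1$ if $n\ge\ell+1$. The hypothesis always holds with $\ell=\lfloor p\rfloor$.
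\end{theorem}

In the least dimension $j=m+1$ in which a nonconstant minimizing tangent map exists, its singular set is a discrete cone. Its restriction to the unit sphere is therefore a nonconstant map $u\in C^{1,\alpha}(\S^m,\S^k)$ that solves
\begin{equation}\label{eq:EL}
-\divg(w\nabla u)=we^2u,\qquad\text{where}\quad e\coloneqq|\nabla u|,\quad w\coloneqq e^{p-2}.
\end{equation}
On $\Sigma\coloneqq\{e>0\}$ this system is locally uniformly elliptic, so $u$ is smooth there. In Sections \ref{se:outline}--\ref{se:stability}, $u$ denotes such a solution and integrals are taken over $\Sigma$.

Let $E=u^*T\S^k$. For a section $V$ of $E$, we write $\nabla V$ for its covariant derivative and $dV$ for its derivative as a map into $\R^{k+1}$. The derivatives of $u$ along an orthonormal frame are denoted by $u_i$. The Hessian $\nabla^2u=(u_{ij})$ is the covariant one; it is symmetric and takes values in $E$. Norms of matrices are Hilbert--Schmidt norms. The second variation of the energy is
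\[
Q(V)\coloneqq\int w\Big(|dV|^2-e^2|V|^2+\frac{p-2}{e^2}\langle\nabla u,dV\rangle^2\Big),
\]
and we define its first eigenvalue by
\[
\lambda(u)\coloneqq\inf\Big\{Q(V)\colon V\text{ Lipschitz, compactly supported in }\Sigma,\ \int w|V|^2=1\Big\}.
\]
Minimality of the tangent map gives $\lambda(u)\ge-\frac14(m+1-p)^2$, see Lemma \ref{le:stability}. The core of the paper is a bound in the opposite direction.

\begin{theorem}\label{th:eigenvalue}
Let $m\ge2$, and let $u\in C^{1,\alpha}(\S^m,\S^k)$ be a nonconstant weakly $p$-harmonic map.
\begin{enumerate}
\item[(a)] If $p\ge2$ and $k-m>2(p-1)(m-1)$, then $\lambda(u)\le-m$.
\item[(b)] If $\frac32\le p<2$, $m\le5$ and $k-m\ge100$, then $\lambda(u)\le-\frac54(m-1)$.
\end{enumerate}
The inequality is strict unless $u$ is the restriction of a linear isometry $\R^{m+1}\to\R^{k+1}$ and, in case \textup{(b)}, $m=5$.
\end{theorem}

Following \cite{SU3}, one usually tests $Q$ with a power of $e$ times the conformal fields $a^\top\coloneqq a-\langle a,u\rangle u$, sums over an orthonormal basis $\{a\}$ of $\R^{k+1}$, and compares the result with the Bochner inequality. We change this in two ways.

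The first change concerns the \emph{direction} of the test fields. The equator is most unstable in the directions normal to it, while the sum over $a$ also includes the tangential ones. This causes the factor $1-\frac pk$ in \eqref{eq:GMM}. Normal fields go back to Simons \cite{Sim}, and for $p=2$ Li \cite{Li} recovers part of the loss by selecting constant vectors $a$ with the help of spherical harmonics. We select the directions pointwise. The projection onto the normal space is discontinuous where the rank of $\nabla u$ drops, so we replace it by a Lipschitz function $\chi$ of $\nabla u$. The errors this creates are absorbed by two terms of the Bochner formula that are usually discarded.

The second change concerns the \emph{length} of the test fields, and is needed only for $p<2$. For $m=5$, the length $e$ would require
\[
\tfrac45|\nabla e|^2\le|\nabla^2u|^2+(p-2)|\nabla e|^2 .
\]
This fails near $p_6$, because the sharp Kato constant in this range is only $1+\frac14(p-1)^2$, see \cite{GMM}. The worst points are those where $\nabla u$ has rank one. At these points the curvature term of the target vanishes, and so we can afford a shorter test field. We therefore replace $e$ by a function $\phi$ that also depends on the shape of $\nabla u$.

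The following notation is used throughout the proof. Put $\nu\coloneqq\nabla u/e$, so that
\begin{equation}\label{eq:split}
|\nabla^2u|^2=|\nabla e|^2+e^2|\nabla\nu|^2 .
\end{equation}
Let $t_1,\dots,t_m$ be the eigenvalues of $\nu^T\nu$. They are nonnegative and add up to $1$. Set $\mu\coloneqq m$ in case (a) and $\mu\coloneqq5$ in case (b), let $t_i\coloneqq0$ for $m<i\le\mu$, and define
\[
\gamma\coloneqq\sum_it_i^2,\qquad
\tau\coloneqq\gamma-\frac1\mu=\sum_{i=1}^\mu\Big(t_i-\frac1\mu\Big)^2,\qquad
\Lambda\coloneqq\frac{\mu(m-1)}{\mu-1}.
\]
Both parts of Theorem \ref{th:eigenvalue} then read $\lambda(u)\le-\Lambda$. The length of our test fields is
\begin{equation}\label{eq:phi}
\phi\coloneqq e\quad\text{in case (a)},\qquad
\phi\coloneqq e\sqrt{1-\tfrac\tau2}\quad\text{in case (b)}.
\end{equation}

We prove a Kato inequality for $\phi$ in Section \ref{se:kato}, the Bochner inequality in Section \ref{se:bochner}, and Theorem \ref{th:eigenvalue} in Section \ref{se:stability}. Section \ref{se:equator} provides the singular minimizers, and Section \ref{se:regularity} contains the proofs of the main results.

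\section{Kato Inequality}\label{se:kato}

This section concerns case (b) only. The choice of frames and the splitting of the Hessian are as in the proof of the Kato inequality in \cite{GMM}.

\begin{lemma}\label{le:kato}
Let $m\le5$, $k\ge m$ and $\phi^2=e^2\big(\frac{11}{10}-\frac\gamma2\big)$. Then on $\Sigma$ we have
\begin{equation}\label{eq:kato}
40|\nabla\phi|^2+21|\nabla e|^2\le\Big(46-\frac2{27}\Big)|\nabla^2u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality is algebraic and homogeneous, so we work at one point and assume that $e=1$ there. Choose orthonormal frames in which $u_i=\sigma_iE_i$, where $\sigma_i=\sqrt{t_i}$. Put $x_{il}\coloneqq\langle u_{il},E_i\rangle$ and $h^2\coloneqq\frac{11}{10}-\frac\gamma2$. Since $\frac15\le\gamma\le1$, we have $\frac35\le h^2\le1$. Differentiating $\phi^2=\frac{11}{10}e^2-\frac12e^{-2}|\nabla u^T\nabla u|^2$ gives
\[
\nabla_le=\sum_i\sigma_ix_{il},\qquad
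\nabla_l\phi=\sum_i\phi_ix_{il},\qquad
\phi_i\coloneqq\frac{\sigma_i}{h}\,(h^2+\gamma-t_i).
\]
By the symmetry of the Hessian,
\[
|\nabla^2u|^2\ge\sum_lX_l,\qquad X_l\coloneqq x_{ll}^2+2\sum_{i\ne l}x_{il}^2 .
\]
For any numbers $c_i$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_ic_ix_{il}\Big)^2\le\frac12\Big(c_l^2+\sum_ic_i^2\Big)X_l .
\]
Fix $l$, and write $t\coloneqq t_l$ and $F\coloneqq\phi_l^2+\sum_i\phi_i^2$. Then
\[
40(\nabla_l\phi)^2+21(\nabla_le)^2\le\big(20F+\tfrac{21}2(1+t)\big)X_l ,
\]
so \eqref{eq:kato} follows once we show that
\begin{equation}\label{eq:F}
F+\frac{21}{40}\,t\le\frac{71}{40}-\frac1{270}.
\end{equation}
Using $\sum_it_i(\gamma-t_i)=0$, we compute
\begin{equation}\label{eq:Fformula}
F=h^2(1+t)+2t(\gamma-t)+R,\qquad
R\coloneqq\frac{v+t(\gamma-t)^2}{h^2},\qquad
v\coloneqq\sum_it_i^3-\gamma^2 .
\end{equation}
Since $t^2\le\gamma\le t^2+(1-t)^2$, we also have
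\begin{equation}\label{eq:gammat}
-t(1-t)\le\gamma-t\le(1-t)(1-2t).
\end{equation}

\emph{Case 1: $t\ge\frac12$.} Here $t$ is the largest of the $t_i$. Hence $\delta\coloneqq t-\gamma$ lies in $[0,t(1-t)]$, and $v\le\gamma\delta$. It follows that $v+t\delta^2\le\delta(\gamma+\delta)=t\delta$. Moreover $h^2=\frac{11-5t}{10}+\frac\delta2$. Thus
\[
F\le\frac{(11-5t)(1+t)}{10}+\delta\,b(t),\qquad
b(t)\coloneqq\frac12-\frac{3t}2+\frac{10t}{11-5t}.
\]
The function $b$ is convex, with $b(\frac12)=\frac{23}{68}<\frac7{20}$ and $b(1)=\frac23<\frac7{10}$. So $b(t)\le\frac7{10}t$ on $[\frac12,1]$, and $\delta\,b(t)\le\frac7{10}t^2(1-t)$. We obtain
\[
\frac{71}{40}-\frac{21}{40}t-F\ge\frac{27}{40}-\frac98t-\frac15t^2+\frac7{10}t^3
=\frac{(6t-5)^2(21t+29)}{1080}+\frac1{270},
\]
which proves \eqref{eq:F}.

In the two remaining cases we use the bound $v\le\gamma^{3/2}-\gamma^2\le\frac{27}{256}$, and rewrite \eqref{eq:Fformula} as
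\begin{equation}\label{eq:Fsmall}
F+\frac{21}{40}t=\frac{11}{10}+\frac{13}8t-2t^2+\frac\gamma2(3t-1)+R .
\end{equation}
It is enough to bound this expression by $1.77$.

\emph{Case 2: $\frac13\le t\le\frac12$.} Now $\gamma\le\frac59$, so $h^2>\frac45$, and \eqref{eq:gammat} gives $|\gamma-t|\le\frac14$. Hence $R\le\frac54\big(\frac{27}{256}+\frac1{32}\big)<0.18$. We also have $\frac\gamma2(3t-1)\le\frac5{36}<0.14$ and $\frac{13}8t-2t^2\le\frac{169}{512}<0.34$. So \eqref{eq:Fsmall} is less than $1.76$.

\emph{Case 3: $t\le\frac13$.} By \eqref{eq:gammat},
\[
t(\gamma-t)^2\le\max\big\{\tfrac t{16},\,t(1-2t)^2\big\}\le\tfrac2{27}.
\]
Hence $R\le\frac53\big(\frac{27}{256}+\frac2{27}\big)<0.3$. Since $\gamma\ge\frac15$, we have $\frac\gamma2(3t-1)\le\frac1{10}(3t-1)$. So \eqref{eq:Fsmall} is at most $1.3+1.925\,t-2t^2$. This function increases on $[0,\frac13]$, and its value at $\frac13$ is less than $1.72$.
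\end{proof}

\section{Bochner Inequality}\label{se:bochner}

The next inequality is a version of those in \cite{Nak,GMM} that retains the term $\tau$. We include the proof, since it covers $p<2$ and needs no information about the Hessian near the zeros of $\nabla u$. Put
\begin{equation}\label{eq:B}
\mathcal B\coloneqq|\nabla^2u|^2+(p-2)|\nabla e|^2=e^2|\nabla\nu|^2+(p-1)|\nabla e|^2 .
\end{equation}

\begin{lemma}\label{le:bochner}
Let $p>1$ and $\mu\ge m\ge2$. Then $\int w|\nabla^2u|^2<\infty$ and
\begin{equation}\label{eq:bochner}
\frac\mu{\mu-1}\int w\big(\mathcal B+e^4\tau\big)\le\int we^2(e^2-\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
We sum over repeated indices. On $\Sigma$, the equation \eqref{eq:EL} says that $\nabla_i(wu_i)=0$. The Ricci identity on $T^*\S^m\otimes E$ therefore gives
\[
\langle\nabla_i\nabla_l(wu_i),u_l\rangle=w\big((m-1)e^2-e^4(1-\gamma)\big).
\]
Since $\nabla_l(wu_i)=w\big(u_{il}+(p-2)e^{-1}\nabla_le\;u_i\big)$, we have
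\[
\langle\nabla_l(wu_i),u_{li}\rangle=w\mathcal B,\qquad
\langle\nabla_l(wu_i),u_l\rangle=we\,(A\nabla e)_i ,
\]
where $A\coloneqq I+(p-2)\nu^T\nu$ is positive definite. Combining these formulas, we obtain
\begin{equation}\label{eq:pointwise}
\divg(we\,A\nabla e)=w\big(\mathcal B+e^4\tau\big)-\frac{\mu-1}\mu\,we^2(e^2-\Lambda).
\end{equation}

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Multiply \eqref{eq:pointwise} by $\zeta(e/\eps)$, which has compact support in $\Sigma$, and integrate. The left-hand side becomes
\[
-\frac1\eps\int we\,\zeta'(e/\eps)\,\langle A\nabla e,\nabla e\rangle\le0 .
\]
The function $we^2(e^2-\Lambda)$ is bounded, and $\mathcal B\ge\min\{1,p-1\}|\nabla^2u|^2$. Both claims follow by monotone convergence as $\eps\to0$.
\end{proof}

\section{Stability Inequality}\label{se:stability}

We begin with the standard consequence of minimality, see \cite{SU3,GMM}.

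\begin{lemma}\label{le:stability}
If $U(x)=u(x/|x|)$ is a minimizing tangent map on $\R^{m+1}$, then $\lambda(u)\ge-\frac14(m+1-p)^2$.
\end{lemma}

\begin{proof}
Let $V$ be a Lipschitz section with compact support in $\Sigma$, let $f\in C_c^\infty(0,\infty)$, and put $W(x)=f(|x|)V(x/|x|)$. For $U_s=(U+sW)/|U+sW|$ we have, uniformly,
\[
|\nabla U_s|^2=|\nabla U|^2+2s\langle\nabla U,dW\rangle+s^2\big(|dW|^2-|\nabla U|^2|W|^2\big)+O(s^3).
\]
On the support of $W$ the gradient of $U$ is bounded away from zero, so we may expand the energy to second order in $s$. Minimality gives
\[
Q(V)\int_0^\infty r^{m-p}f^2\,dr+\int w|V|^2\int_0^\infty r^{m+2-p}(f')^2\,dr\ge0 .
\]
The sharp constant in Hardy's inequality is $\frac14(m+1-p)^2$, and the claim follows.
\end{proof}

Our substitute for the projection onto the normal space is the symmetric endomorphism of $E$ given by
\[
\chi\coloneqq\Big(I-\sqrt{\mu\,\nu\nu^T}\Big)_+ .
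\]
When $\mu=m$ and $u$ is conformal at a point, $\chi$ is exactly that projection. Write $N\coloneqq k-m$.

\begin{lemma}\label{le:chi}
The field $\chi$ is locally Lipschitz on $\Sigma$, and almost everywhere
\[
|\chi|^2\ge N,\qquad|\nabla\chi|^2\le2\mu|\nabla\nu|^2,\qquad|\chi\nu|^2\le\frac\mu4\,\tau .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\chi$ is the identity on $\ker\nu^T$, which has dimension at least $N$.

The second is a form of the Araki--Yamagami inequality \cite{AY}. Let $X$ and $Y$ be symmetric matrices with orthonormal eigenvectors $\xi_i$, $\eta_j$ and eigenvalues $x_i$, $y_j$. For an $L$-Lipschitz function $f$,
\[
|f(X)-f(Y)|^2=\sum_{i,j}\big(f(x_i)-f(y_j)\big)^2\langle\xi_i,\eta_j\rangle^2\le L^2|X-Y|^2 .
\]
Take $f(x)=(1-\sqrt\mu\,|x|)_+$ and $X=\left(\begin{smallmatrix}0&\nu\\ \nu^T&0\end{smallmatrix}\right)$. The upper left block of $f(X)$ is $\chi$. Hence $\nu\mapsto\chi$ is $\sqrt{2\mu}$-Lipschitz. Applying this in parallel frames along each coordinate direction gives the second bound.

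For the third, put $s_i=\sqrt{\mu t_i}$. Then
\[
|\chi\nu|^2=\sum_{s_i\le1}\frac{s_i^2(1-s_i)^2}\mu
=\mu\sum_{s_i\le1}\frac{s_i^2}{(1+s_i)^2}\Big(t_i-\frac1\mu\Big)^2\le\frac\mu4\,\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eigenvalue}]
With $\phi$ as in \eqref{eq:phi}, define
\[
S\coloneqq\phi\,\frac\chi{|\chi|},\qquad V_a\coloneqq Sa^\top\quad\text{for }a\in\R^{k+1}.
\]
We have $|S|=\phi\le e$. The field $\chi/|\chi|$ has unit length, so it is orthogonal to its derivatives, and these have norm at most $|\nabla\chi|/|\chi|$. Lemma \ref{le:chi} therefore gives
\begin{equation}\label{eq:S}
|\nabla S|^2\le|\nabla\phi|^2+\frac{2\mu}N\,e^2|\nabla\nu|^2,\qquad
|S\nabla u|^2\le\frac\mu{4N}\,e^4\tau .
\end{equation}

\emph{Step 1: the fields $V_a$ can be used as test fields.} We have $|V_a|\le Ce$ and $|dV_a|\le C(|\nabla^2u|+e^2)$. Let $\zeta$ be the cutoff function from the proof of Lemma \ref{le:bochner}. The fields $\zeta(e/\eps)V_a$ are admissible in the definition of $\lambda(u)$, obey the same bounds uniformly in $\eps$, and agree with $V_a$ on $\{e>2\eps\}$. By Lemma \ref{le:bochner} and dominated convergence,
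\begin{equation}\label{eq:admissible}
Q(V_a)\ge\lambda(u)\int w|V_a|^2 .
\end{equation}

\emph{Step 2: summing over $a$.} We have
\[
\nabla_iV_a=(\nabla_iS)a^\top-\langle a,u\rangle Su_i,\qquad
|dV_a|^2=|\nabla V_a|^2+\sum_i\langle V_a,u_i\rangle^2 .
\]
The integrand of $Q(V_a)$ is quadratic in $a$. Its sum over an orthonormal basis of $\R^{k+1}$ can thus be computed, at each point, in a basis consisting of $u$ and a basis of $E$. This gives
\[
\sum_a\Big(Q(V_a)+\Lambda\int w|V_a|^2\Big)=\int w\,\mathcal I,
\]
where
\[
\mathcal I\coloneqq|\nabla S|^2+2|S\nabla u|^2-\phi^2(e^2-\Lambda)
+\frac{p-2}{e^2}\Big(\Big|\sum_i(\nabla_iS)u_i\Big|^2+\langle\nabla u,S\nabla u\rangle^2\Big).
\]

\emph{Step 3: a pointwise bound.} We claim that for some constant $c>0$,
\begin{equation}\label{eq:claim}
\mathcal I\le\frac\mu{\mu-1}\big(\mathcal B+e^4\tau\big)-e^2(e^2-\Lambda)-c\big(|\nabla^2u|^2+e^4\tau\big).
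\end{equation}

In case (a) we have $\phi=e$ and $\mu=m$. The Cauchy--Schwarz inequality and \eqref{eq:S} give
\begin{align*}
\mathcal I+e^2(e^2-\Lambda)&\le(p-1)|\nabla S|^2+p|S\nabla u|^2\\
&\le(p-1)|\nabla e|^2+\frac{2m(p-1)}N\,e^2|\nabla\nu|^2+\frac{pm}{4N}\,e^4\tau .
\end{align*}
Since $N>2(p-1)(m-1)$, both $\frac{2m(p-1)}N$ and $\frac{pm}{4N}$ are less than $\frac m{m-1}$. Now \eqref{eq:claim} follows from \eqref{eq:split} and \eqref{eq:B}.

In case (b) we have $\mu=5$ and $N\ge100$. The last term of $\mathcal I$ is nonpositive, and we drop it. The function $\phi$ is the one in Lemma \ref{le:kato}, because $1-\frac\tau2=\frac{11}{10}-\frac\gamma2$. By \eqref{eq:S}, \eqref{eq:split} and that lemma,
\[
40|\nabla S|^2\le40|\nabla\phi|^2+4|\nabla^2u|^2-4|\nabla e|^2
\le\Big(50-\frac2{27}\Big)|\nabla^2u|^2-25|\nabla e|^2 .
\]
As $p\ge\frac32$, this yields $|\nabla S|^2\le\frac54\mathcal B-\frac1{540}|\nabla^2u|^2$. For the remaining terms, we use $e^2-\phi^2=\frac12e^2\tau$, $\Lambda\ge0$ and \eqref{eq:S} to get
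\[
2|S\nabla u|^2-\phi^2(e^2-\Lambda)\le\Big(\frac1{40}+\frac12\Big)e^4\tau-e^2(e^2-\Lambda).
\]
Adding the two estimates proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} Multiply \eqref{eq:claim} by $w$ and integrate. By \eqref{eq:bochner} and \eqref{eq:admissible},
\[
\big(\lambda(u)+\Lambda\big)\int w\phi^2\le-c\int w\big(|\nabla^2u|^2+e^4\tau\big).
\]
So $\lambda(u)\le-\Lambda$. If equality holds, then $\nabla^2u=0$ and $\tau=0$ on $\Sigma$. In that case $e$ is locally constant on $\Sigma$, and so $\Sigma=\S^m$ by continuity. The condition $\tau=0$ forces $\mu=m$ and $t_1=\dots=t_m=\frac1m$, and \eqref{eq:pointwise} gives $e^2=m$. Thus $u$ is a totally geodesic isometric immersion, that is, the restriction of a linear isometry.
\end{proof}

\section{Minimality of the Equatorial Map}\label{se:equator}

For $p\ge2$ the next result goes back to \cite{JK,Hong}. An extension to $p<2$ is mentioned without proof in \cite{MMT}. We prove all the cases we need by a calibration argument.

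\begin{proposition}\label{pr:equator}
Let $k\ge n-1$. The map $u^*\colon B^n\to\S^k$ is minimizing if either
\begin{enumerate}
\item[(i)] $n\ge6$ and $\frac32\le p\le p_n$, or
\item[(ii)] $n=6$ and $1<p\le\frac32$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=n-1$, $q=\frac p{p-1}$, $r=|x|$, $\theta=x/r$ and $e_*=|\nabla u^*|=\sqrt m/r$. For $y\in\S^k$, let $y'\in\R^n$ consist of the first $n$ coordinates of $y$, and put $c\coloneqq\langle y',\theta\rangle$. We shall choose a number $\kappa$ and a $C^1$ map $Z\colon\S^k\to\R^n$ with $Z(y)=y'$ whenever $|y'|=1$. Given these, set
\[
K(\theta,y)\coloneqq Z(y)+(\kappa c+c_0)\,\theta,\qquad
\Phi(x,y)\coloneqq\frac p{\sqrt m}\,e_*^{p-1}K(\theta,y).
\]
Differentiating in $x$ only, we find
\[
\divg_x\Phi=\frac pm\,e_*^p\big((n-p)(\kappa c+c_0)-(p-1)\langle Z,\theta\rangle\big).
\]
Fix the constant $c_0$ so that this equals $-(p-1)e_*^p$ at $y=u^*(x)$. Then $\divg_x\Phi=-(p-1)e_*^p\,\mathcal R$, where
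\[
\mathcal R\coloneqq1+\frac qm\Big((n-p)\kappa(1-c)-(p-1)\big(1-\langle Z,\theta\rangle\big)\Big).
\]
Let $d_yK$ be the differential of $K$ along $\S^k$. It suffices to arrange that
\begin{equation}\label{eq:calibration}
\Big(\frac{|d_yK|^2}m\Big)^{q/2}\le\mathcal R\qquad\text{for all }\theta\text{ and }y.
\end{equation}
Indeed, for $v\in W^{1,p}(B^n,\S^k)$, Young's inequality then gives
\[
\divg\big(\Phi(x,v)\big)\le\divg_x\Phi+|\nabla v|^p+(p-1)e_*^p\Big(\frac{|d_yK|^2}m\Big)^{q/2}\le|\nabla v|^p .
\]
For $v=u^*$ the left-hand side equals $-(p-1)e_*^p+pe_*^p=|\nabla u^*|^p$. Since $p<n$, the field $\Phi(x,v)$ belongs to $W^{1,1}(B^n)$. The integral of its divergence thus depends only on the trace of $v$, and minimality follows.

\emph{Case} (i). Since $(n-p)^2\ge4m$, the equation $\beta^2-(n-p)\beta+m=0$ has a root $\beta>0$ with $\beta^2\le m$. Take $Z(y)=y'$ and $\kappa=\beta-1$. With $L=I+\kappa\,\theta\otimes\theta$ and $s\coloneqq\frac{\beta^2}m(1-c)\ge0$, we get
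\[
\frac{|d_yK|^2}m=\frac{|L|^2-|Ly'|^2}m\le1+\frac{\beta^2}m(1-c^2)\le1+2s-s^2,
\qquad\mathcal R=1+qs .
\]
Now
\[
(1+2s-s^2)^3=(1+3s)^2-s^3\big(4+s(3-s)^2\big)\le(1+3s)^2 .
\]
Since $q\le3$, the left-hand side of \eqref{eq:calibration} is at most $(1+3s)^{q/3}\le1+qs$.

\emph{Case} (ii). Here $m=5$. Put $\eps=p-1\le\frac12$ and $\rho=|y'|$, and write $c=\rho\xi$ with $|\xi|\le1$. Take $Z(y)=\rho y'$ and $\kappa=\eps/2$. As a function of $y'\in\R^6$, the map $K$ has differential $D=\rho I+\rho^{-1}y'\otimes y'+\kappa\,\theta\otimes\theta$. With $z=1-\rho^2$, we obtain
\[
|d_yK|^2=|D|^2-|Dy'|^2=5-z-4z^2+\eps\rho(1-\xi^2+2z\xi^2)+\frac{\eps^2}4(1-c^2).
\]
Let $T\coloneqq\rho(1-\xi)\ge0$ and $P\coloneqq1-\rho\in[0,1]$, so that $1-c=T+P$. We have
\[
2\eps\rho z\xi^2\le z,\qquad\rho(1-\xi^2)\le2T-T^2,\qquad1-c^2\le2(T+P).
\]
Using $1+x\le\exp x$ and $q\eps=p$, we deduce that
\begin{equation}\label{eq:left}
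\Big(\frac{|d_yK|^2}5\Big)^{q/2}\le\exp\Big(\frac p5\Big(\frac98T-\frac12T^2+\frac18P\Big)\Big).
\end{equation}
On the other hand, $1-\langle Z,\theta\rangle=1-\rho c\le T+2P$, and so
\[
\mathcal R\ge1+\frac p5\Big(\frac{3-\eps}2T+\frac{1-\eps}2P\Big)\ge1+Y,\qquad
Y\coloneqq\frac p5\Big(\frac54T+\frac14P\Big).
\]
Since $\frac p5\le\frac3{10}$, we have $\frac12Y^2\le\frac p5\big(\frac{15}{32}T^2+\frac3{160}P\big)$. Therefore
\[
\log\mathcal R\ge Y-\frac12Y^2\ge\frac p5\Big(\frac54T-\frac{15}{32}T^2+\frac{37}{160}P\Big).
\]
Comparing this with \eqref{eq:left} proves \eqref{eq:calibration}.
\end{proof}

By Fubini's theorem, a minimizing tangent map remains minimizing when it is extended independently of additional variables. If $1<p\le\frac32$, then $d(p)=6$, and we use case (ii). If $p\ge\frac32$, then $d(p)\ge6$ and $p\le p_{d(p)}$, and we use case (i). This gives the following.

\begin{corollary}\label{co:examples}
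Let $p>1$, $d=d(p)$, $n\ge d$ and $k\ge d-1$. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. Then $x\mapsto(x'/|x'|,0)$ is a minimizer from $B^n$ to $\S^k$, and its singular set has dimension $n-d$.
\end{corollary}

\section{Regularity --- proof of the main theorems}\label{se:regularity}

\begin{proposition}\label{pr:tangent}
Let $p\ge\frac32$. Suppose that $U\colon\R^j\to\S^k$ is a nonconstant minimizing tangent map, and that there is none in a lower dimension. Assume that either $p\ge2$ and $k\ge(2p-1)(j-1)$, or $p<2$, $j\le6$ and $k\ge105$. Then $p\le p_j$. If $p=p_j$, then $U=u^*$ up to an isometry of $\S^k$.
\end{proposition}

\begin{proof}
Put $m=j-1$. By Theorem \ref{th:HL}, we have $j>p$, and $u=U|_{\S^m}$ is of class $C^{1,\alpha}$. Lemma \ref{le:stability} gives
\begin{equation}\label{eq:lower}
\lambda(u)\ge-\tfrac14(j-p)^2 .
\end{equation}

Suppose first that $p<2$ and $m=1$; we argue as in \cite{MMT}. By \eqref{eq:EL}, the field $|u'|^{p-2}u'$ is $C^1$, and its derivative is parallel to $u$. Its length is therefore constant, and $u$ traverses a great circle with integer speed $e\ge1$. A constant vector orthogonal to this circle shows that $\lambda(u)\le-1$, contradicting \eqref{eq:lower}.

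If $p<2$ and $2\le m\le4$, then
\[
\tfrac14(j-p)^2\le\tfrac14\big(m-\tfrac12\big)^2<\tfrac54(m-1),
\]
and \eqref{eq:lower} contradicts Theorem \ref{th:eigenvalue}(b).

Two cases remain. Either $p<2$ and $m=5$, or else $p\ge2$, $m\ge2$ and $k-m\ge2(p-1)m$. In both, Theorem \ref{th:eigenvalue} gives $\lambda(u)\le-m$. Together with \eqref{eq:lower}, this yields $(j-p)^2\ge4(j-1)$, that is, $p\le p_j$. If $p=p_j$, then $\lambda(u)=-m$, and $u$ is the restriction of a linear isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dimension}]
Let $j$ be the least dimension in which a nonconstant minimizing tangent map exists. By Proposition \ref{pr:equator}, $j\le d$. Suppose that $j<d$. If $p<2$, then $d\le7$, so $j\le6$. Thus Proposition \ref{pr:tangent} applies for every $p\ge\frac32$. It gives $p\le p_j$, which means $j\ge d$, a contradiction. Hence $j=d$, and (1) follows from Theorem \ref{th:HL} and Corollary \ref{co:examples}.

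If $p=p_d$, then either $p>2$ or $d=6$. So Proposition \ref{pr:tangent} applies with $j=d$. Tangent maps at singular points are nonconstant minimizing tangent maps \cite{HL}, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
If $p\le p_n$, then $n\ge d(p)$, and Corollary \ref{co:examples} provides a singular minimizer.

Let $p>p_n$. Then $p>p_6>\frac32$ and $n<d(p)$. Suppose that some minimizer is singular. By Theorem \ref{th:HL}, the least dimension $j$ admitting a nonconstant minimizing tangent map satisfies $p<j\le n$. If $p\ge2$, then $k\ge3n^2>(2p-1)(j-1)$. If $p<2$, then $j<d(p)\le7$ and $k\ge108$. In both cases Proposition \ref{pr:tangent} gives $p\le p_j$, that is, $j\ge d(p)>n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:hemisphere}]
We may assume that the trace of $u$ lies in $\{y_{k+1}\ge0\}$. For any $k'\ge k$, the map
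\[
\S^{k'}\ni y\mapsto\big(y_1,\dots,y_k,|(y_{k+1},\dots,y_{k'+1})|\big)\in\S^k
\]
is $1$-Lipschitz and fixes this hemisphere. Composing with it turns every $\S^{k'}$-valued competitor into an $\S^k$-valued one, without increasing the energy. Hence $u$ is also a minimizer into $\S^{k'}$, and Theorem \ref{th:dimension} applies for large $k'$. This proves the first claim, and with it regularity for $n\ge6$ and $p>p_n$. For $p\le p_n$, the singular minimizer of Corollary \ref{co:examples} takes values in an equator of $\S^n$.
\end{proof}

\end{document}
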